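\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lem}[definition]{Lemma}
\newtheorem{pro}[definition]{Proposition}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{claim}[definition]{Claim}
\newtheorem{rem}[definition]{Remark}
\newtheorem{question}{Question}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{A Numerical Criterion for Gaussian Maps on Smooth Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

For line bundles $L_1,L_2$ on a smooth complex projective toric variety $X$ of dimension $n$ and for $k\geq1$, we prove that the $k$-th Gaussian map is surjective once both bundles have degree at least $n+k-1$ on every invariant curve. The dimension matters only through the invariant projective spaces in $X$: it is enough to have degree at least $m+k$ on every invariant $\PP^m$. When $X$ contains no invariant $\PP^2$ the bound becomes $k+1$, which is within one of the best possible. As an application, the toric variety of a smooth $n$-dimensional polytope with edges of length at least $n$ is cut out by quadrics as a scheme. For a smooth polytope without triangular faces, with no condition on the edges, the quadrics cut out the variety in a neighborhood of it. The proofs use explicit divisors on $X\times X$ attached to the corners of the polytopes, an extension theorem on the blow-up of the diagonal, and an induction over the boundary strata.

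\section{Introduction}

Let $X$ be a smooth complex projective variety, $\cI$ the ideal sheaf of the diagonal in $X\times X$, and $L_1,L_2$ line bundles on $X$. The Gaussian maps of Wahl \cite{Wahl90,Wahl91} are the maps
\begin{equation}\label{gauss}
\gamma^k_{L_1,L_2}:H^0\big(X\times X,\cI^k\otimes(L_1\boxtimes L_2)\big)\rightarrow H^0(X,S^k\Omega_X\otimes L_1\otimes L_2)
\end{equation}
induced by $\cI^k/\cI^{k+1}\cong S^k\Omega_X$. Here $\gamma^0$ is the multiplication of sections and $\gamma^1$ is the Wahl map. The basic problem is to find an effective amount of positivity that makes (\ref{gauss}) surjective or, more strongly, gives
\begin{equation}\label{van}
H^i\big(X\times X,\cI^{k+1}\otimes(L_1\boxtimes L_2)\big)=0\quad\text{for all } i>0.
\end{equation}

Suppose that $X$ is toric with character lattice $M$, and that $L_1,L_2$ are ample with polytopes $P_1,P_2$. For a lattice point $w$ of $P_1+P_2$, the ways of writing $w$ as a sum are recorded by
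\begin{equation}\label{Aw}
A_w=P_1\cap(w-P_2)\cap M.
\end{equation}
The map $\gamma^0$ only detects whether $A_w$ is empty, whereas $\gamma^0,\dots,\gamma^k$ are all surjective when $A_w$ satisfies no unexpected polynomial equation of degree at most $k$. For $k=1$ this ties the problem to B{\o}gvad's conjecture that the toric ideal of a smooth polytope $P$ is generated by quadrics. Bruns \cite{Bruns} singled out two related questions. Do the quadrics at least define $X$ as a scheme? Does $P$ have \emph{abundant degree $2$ relations}? The latter means that for any $u,u'\in P\cap M$ the sum $u+u'$ is also the sum of a different pair of lattice points of $P$, except when one of $u,u'$ is a vertex and the other is the same vertex or the next lattice point on an edge.

Numerical criteria for Gaussian maps on curves are due to Wahl \cite{Wahl90} and to Bertram, Ein and Lazarsfeld \cite{BELcurves}. In higher dimension, the Wahl map of ample line bundles is surjective on flag varieties by Kumar \cite{Kumar}, and powers of ample line bundles on abelian varieties are treated by Pareschi \cite{Pareschi}. The general result closest to ours is in \cite[\S3]{BEL}. It applies to bundles of the form $K_X+dA+N$ with $A$ very ample and $N$ nef, and gives the surjectivity of the Wahl map for $d\geq n+2$, where $n=\dim X$. It thus asks for a decomposition of the bundle in the Picard group.

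The same holds for the classical bounds on toric varieties. If $A$ is ample, then the embedding by $dA$ is defined by quadrics for $d\geq n$ \cite{BGT} and satisfies Green's property $N_p$ for $d\geq n+p-1$ \cite{HSS}. Criteria that use only the degrees on invariant curves, that is, the edge lengths of the polytope, were found for projective normality by Gubeladze \cite{Gub} with the bound $4n(n+1)$, and by Haase and Hofmann \cite{HH} with the bound $2n(n+1)$. For quadratic equations of smooth toric threefolds see the preprint \cite{Ogata}, and for the present state of B{\o}gvad's conjecture see \cite{HaaseHuang}. We know of no earlier bound on the edge lengths, depending only on $n$ and $k$, for Gaussian maps of order $k\geq1$ in arbitrary dimension. Our first result provides one, together with a refinement in which $n$ does not appear.

\begin{thm}\label{t1}
Let $L_1,L_2$ be line bundles on a smooth projective toric variety $X$ of dimension $n\geq1$, and let $k\geq1$. Assume one of the following.

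1) Both $L_1$ and $L_2$ have degree at least $n+k-1$ on every invariant curve.

2) Both $L_1$ and $L_2$ have degree at least $m+k$ on every invariant subvariety isomorphic to $\PP^m$, for all $m\geq1$.

\noindent Then (\ref{van}) holds, and $\gamma^j_{L_1,L_2}$ is surjective for all $j\leq k$.
\end{thm}

Here the degree of $\cO_{\PP^m}(d)$ means $d$. If the polytopes have no triangular faces, as for Bott towers and the toric varieties of Weyl chambers, then 2) says that all edges have length at least $k+1$. On every $X$, length $k$ is necessary for a statement of this kind (Remark \ref{sharp}). Our second result concerns the questions of Bruns.

\begin{thm}\label{t2}
Let $P$ be a smooth lattice polytope of dimension $n$, let $X\subset\PP^r$ be the embedding given by $P\cap M$, and let $X_{(2)}\subset\PP^r$ be the subscheme defined by the quadrics containing $X$.

1) Suppose that every face of $P$ which is an $m$-simplex has edges of length at least $m$, as happens when $P$ has no triangular faces. Then $X_{(2)}=X$ as schemes in an open neighborhood of $X$.

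2) Suppose that every face of $P$ which is an $m$-simplex, $m\geq1$, has edges of length at least $m+1$, or that all edges of $P$ have length at least $n$. Then $P$ has abundant degree $2$ relations and $X_{(2)}=X$ as schemes.
\end{thm}

So for scheme-theoretic equations of smooth toric varieties, the bound of \cite{BGT} remains valid when a dilation factor is replaced by edge lengths. We do not prove that the quadrics generate the homogeneous ideal, and we do not settle the questions of Bruns for arbitrary smooth polytopes.

\subsection*{Strategy of the Proof and Outline of the Paper}\hfill

We work on the blow-up of the diagonal, as in \cite{BEL}, and look for a $\QQ$-divisor in the class $L_1\boxtimes L_2$ with multiplicity $n+k$ along the diagonal. Divisors of this kind are used for syzygies of abelian varieties in \cite{LPP}. In the coordinates at a fixed point of $X$ there is an obvious candidate,
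\[
(x_j-y_j)^k\prod_{i=1}^n(x_i-y_i),
\]
and condition 2) of Theorem \ref{t1} guarantees that its exponents fit into the corresponding corners of $P_1$ and $P_2$ (Section \ref{prelim}). Such a divisor is very singular away from its own chart. However, the extension theorem only sees the restriction to the exceptional divisor. There, by Borel's fixed point theorem, the linear system spanned by all the corner divisors need only be examined at finitely many points, and at each of them one corner divisor has normal crossings (Proposition \ref{ext}).

This argument lifts the sections that vanish on the toric boundary. To lift the others we restrict the kernel of the jet evaluation map to the boundary strata, where it breaks into kernels of the same kind (Lemma \ref{filt}). Those of order less than $k$ have one unit of positivity to spare. The one of order $k$ does not, but it contributes only in torus weights on the boundary of $P_1+P_2$, which are handled by induction on the dimension. This proves Theorem \ref{t1} in Section \ref{main}. Theorem \ref{t2} is deduced in Section \ref{quad}.

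\subsection*{Conventions and Notations}\hfill

We work over $\CC$ and follow \cite{CLS} for toric varieties and \cite{Laz} for multiplier ideals. From now on line bundles are represented by invariant divisors and written additively. A sheaf is \emph{acyclic} if its higher cohomology vanishes.

\smallskip
$X=X(\Sigma)$: a smooth projective toric variety of dimension $n$, with torus $T$ and dual lattices $M,N$;

$\rho\in\Sigma(1)$, $D_\rho$: a ray (or its primitive generator) and the corresponding invariant divisor;

$B=\sum_\rho D_\rho$: the boundary, so that $K_X=-B$;

$V(\tau)$: the invariant subvariety of a cone $\tau$;

$P_L=\{u\mid \langle u,\rho\rangle+a_\rho\geq0\text{ for all }\rho\}$: the polytope of $L=\sum a_\rho D_\rho$;

$U_\sigma$, $x_1,\dots,x_n$: the chart of $\sigma\in\Sigma(n)$ and its coordinates, dual to the rays of $\sigma$;

$L^\sigma$: the invariant $\QQ$-divisor which is $\QQ$-linearly equivalent to $L$ and is zero on $U_\sigma$;

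$L_1\boxtimes L_2=p_1^*L_1+p_2^*L_2$, where $p_1,p_2:X\times X\to X$ are the projections;

$A$: a fixed ample invariant divisor with all coefficients positive.

\section{Preliminary Materials}\label{prelim}

This section fixes the positivity notion used throughout and prepares the tools for Section \ref{main}.

\subsection{Thick Divisors}\hfill

\begin{definition}
Let $k\geq0$. A vector $z$ of non-negative integers is $k$-admissible if $\sum_i\max(z_i-1,0)\leq k$. An invariant $\QQ$-divisor $L$ is $k$-thick if $L-\sum_{\rho\in\sigma(1)}z_\rho D_\rho$ is nef for every $\sigma\in\Sigma(n)$ and every $k$-admissible $z$.
\end{definition}

A $k$-thick divisor is $j$-thick for $j\leq k$. Positivity after subtracting boundary divisors was studied by Musta\c{t}\u{a} \cite{Mus}. By the two lemmas below, the polytopes of $0$-thick line bundles are the \emph{deeply smooth} polytopes of Crespo, Pelayo and Santos \cite{CPS}, namely those containing the unit parallelepiped at each vertex.

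\begin{lem}\label{crit}
An invariant $\QQ$-divisor $L$ is $k$-thick if and only if it has degree at least $m+k$ on every invariant subvariety isomorphic to $\PP^m$, $m\geq1$. In particular a $k$-thick divisor is ample, and if $L$ is $(k+1)$-thick then $L-\delta A$ is $k$-thick for small rational $\delta>0$.
\end{lem}

\begin{proof}
Let $L$ be $k$-thick and $V(\tau)\cong\PP^m$. Choose $\sigma\in\Sigma(n)$ containing $\tau$. The divisors $D_1,\dots,D_m$ of the rays in $\sigma(1)\setminus\tau(1)$ restrict to hyperplanes of $V(\tau)$. As $L-kD_1-(D_1+\dots+D_m)$ is nef, the degree of $L$ is at least $m+k$.

For the converse we use Reid's description of extremal rays of a smooth projective toric variety (\cite[\S2]{Reid}, see also \cite{Cas}). Each extremal ray of the Mori cone is spanned by a line $C$ in an invariant subvariety isomorphic to some $\PP^m$. Moreover $D_\rho\cdot C=1$ for $m+1$ rays $\rho$ which do not lie in a common cone, and $D_\rho\cdot C\leq0$ for all other rays. At most $m$ of these $m+1$ rays belong to $\sigma$, so
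\[
\Big(\sum_{\rho\in\sigma(1)}z_\rho D_\rho\Big)\cdot C\leq m+k\leq L\cdot C
\]
for $k$-admissible $z$. Hence $L$ is $k$-thick. The last assertions follow from the criterion.
\end{proof}

\begin{lem}\label{corner}
Let $L$ be $k$-thick.

1) For $\sigma\in\Sigma(n)$ and $k$-admissible $z$ we have $\dv(x^z)+L^\sigma\geq0$.

2) Let $\tau\in\Sigma$, and let $b=(b_\rho)_{\rho\in\tau(1)}$ be non-negative integers with sum $|b|\leq k$. Put $D_b=\sum b_\rho D_\rho$. Then $(L-D_b)|_{V(\tau)}$ is $(k-|b|)$-thick.
\end{lem}

\begin{proof}
1) The invariant divisor $\dv(x^z)+L^\sigma-\sum z_\rho D_\rho$ is nef and zero on $U_\sigma$. Such a divisor is effective \cite[Theorems 6.1.7 and 6.3.12]{CLS}.

2) The maximal cones of $V(\tau)$ correspond to the maximal cones $\sigma\supseteq\tau$. If $z$ is indexed by $\sigma(1)\setminus\tau(1)$ and is $(k-|b|)$-admissible, then $(b,z)$ is $k$-admissible. Now restrict the nef divisor $L-D_b-\sum z_\rho D_\rho$ to $V(\tau)$.
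\end{proof}

\subsection{Gaussian Maps in a Fixed Weight}\label{weights}\hfill

Let $L_i=\sum a^{(i)}_\rho D_\rho$ be ample line bundles with polytopes $P_i$. All maps considered below are $T$-equivariant, with $T$ acting diagonally on $X\times X$, and we give $\chi^u$ the weight $u$. For $w\in M$ put
\[
w_\rho=\langle w,\rho\rangle+a^{(1)}_\rho+a^{(2)}_\rho .
\]
Identify $u\in M$ with the form $d\chi^u/\chi^u$. A section of $S^k\Omega_X(L_1+L_2)$ of weight $w$ over $T$ is then $\chi^wf$ with $f\in S^kM_\CC$. On $U_\sigma$ the form $\chi^w\prod_i(dx_i/x_i)^{\alpha_i}$ is a regular section exactly when $\alpha_i\leq w_{\rho_i}$ for all $i$. So the weight space is zero unless $w\in P_1+P_2$, in which case it is
\begin{equation}\label{Uk}
U_k(w)=\{f\in S^kM_\CC\mid \partial_\rho^{\,w_\rho+1}f=0\text{ for all }\rho\in\Sigma(1)\},
\end{equation}
where $\partial_\rho$ is the derivation with $\partial_\rho u=\langle u,\rho\rangle$.

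A section of $L_1\boxtimes L_2$ of weight $w$ is $\chi^w(y)\sum_{u\in A_w}c_u\chi^u(x/y)$. Expanding in $\log(x/y)$ shows that it lies in $\cI^k$ if and only if $\sum c_uu^j=0$ in $S^jM_\CC$ for all $j<k$. Its image under $\gamma^k$ is then a fixed nonzero multiple of $\sum c_uu^k$. Thus the image of $\gamma^k$ in weight $w$ is
\begin{equation}\label{image}
\Big\{\sum_{u\in A_w}c_uu^k\ \Big|\ \sum_{u\in A_w}c_uu^j=0\text{ for }0\leq j<k\Big\}\subseteq U_k(w).
\end{equation}

\subsection{Kernels of Jet Evaluation}\label{jets}\hfill

Let $J^k(L)=p_{1*}\big(p_2^*\cO_X(L)\otimes\cO_{X\times X}/\cI^{k+1}\big)$ be the bundle of $k$-jets of a line bundle $L$, and put $J^{-1}(L)=0$. There are exact sequences
\[
0\to S^k\Omega_X(L)\to J^k(L)\to J^{k-1}(L)\to0 .
\]
Reduction modulo $\cI^{k+1}$ gives a map
\[
e_k:H^0(X,L_1)\otimes H^0(X,L_2)\to H^0\big(X,J^k(L_2)(L_1)\big),
\]
and $\gamma^k$ is the restriction of $e_k$ to $\ker e_{k-1}$. Lifting one order at a time, and using the K\"unneth formula, we get the following.

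\begin{lem}\label{formal}
If $\gamma^j_{L_1,L_2}$ is surjective for all $j\leq k$, then $e_k$ is surjective. If in addition $\cO_X(L_1)$, $\cO_X(L_2)$ and $S^j\Omega_X(L_1+L_2)$, $j\leq k$, are acyclic, then (\ref{van}) holds. \qed
\end{lem}

Let $L$ be a $k$-thick line bundle. By Lemma \ref{corner} 1) the evaluation $H^0(X,L)\otimes\cO_X\to J^k(L)$ is surjective at the fixed points. By equivariance it is surjective everywhere (compare \cite{DR}), so its kernel $R^k_X(L)$ is a vector bundle.

\begin{lem}\label{filt}
Let $L$ be a $k$-thick line bundle and $V=V(\tau)$. Then $R^k_X(L)|_V$ has a $T$-equivariant filtration in which each quotient is either trivial as a vector bundle or one of
\[
R_V^{k-|b|}\big((L-D_b)|_V\big),\qquad b=(b_\rho)_{\rho\in\tau(1)},\quad |b|\leq k .
\]
\end{lem}

\begin{proof}
By Lemma \ref{corner} 2) and induction on the codimension, it is enough to treat a divisor $V=D$. Filter $H^0(X,L)$ by $F^i=H^0(X,L-iD)$ for $0\leq i\leq k+1$. For $i\leq k$ the divisor $L-iD$ is nef, so its sections restrict onto those on $D$, and $F^i/F^{i+1}=H^0(D,(L-iD)|_D)$.

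Filter $J^k(L)|_D$ by the powers of the ideal of $X\times D$. If $D=\{x_1=0\}$ and $u_i=y_i-x_i$, then locally $J^k(L)|_D=\cO_D[u_1,\dots,u_n]/(u)^{k+1}$, and this ideal is generated by $u_1$. So the $i$-th quotient is the jet bundle $J^{k-i}((L-iD)|_D)$ of $D$, and the $(k+1)$-st step is zero.

The evaluation map respects the two filtrations. On the $i$-th quotients, $i\leq k$, it is the evaluation map of $(L-iD)|_D$, which is surjective. Hence its kernel is filtered with quotients $R^{k-i}_D((L-iD)|_D)$ and $F^{k+1}\otimes\cO_D$.
\end{proof}

\subsection{An Extension Lemma}\hfill

The next statement is a standard consequence of Kawamata--Viehweg vanishing (compare \cite[\S9.5]{Laz}). We recall its proof.

\begin{lem}\label{kv}
Let $E$ be a smooth prime divisor on a smooth projective variety $Y$, and $\Theta$ an effective $\QQ$-divisor whose support does not contain $E$. Let $H$ be an integral divisor such that $H-(K_Y+E+\Theta)$ is ample. Then $\cO_E(H)\otimes\cJ(E,\Theta|_E)$ is acyclic, and each of its global sections extends to a section of $\cO_Y(H)$.
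\end{lem}

\begin{proof}
Acyclicity is Nadel's vanishing theorem on $E$. Let $g:Y'\to Y$ be a log resolution of $E+\Theta$, let $E'$ be the strict transform of $E$, and put
\[
H'=g^*H+K_{Y'/Y}+E'-g^*E-\lfloor g^*\Theta\rfloor .
\]
Then $H'-E'=K_{Y'}+\lceil g^*(H-K_Y-E-\Theta)\rceil$ is acyclic, so all sections of $\cO_{E'}(H')$ extend to $Y'$. By adjunction $g_*\cO_{E'}(H')=\cO_E(H)\otimes\cJ(E,\Theta|_E)$. Finally $g_*\cO_{Y'}(H')\subseteq\cO_Y(H)$, because $H'\leq g^*H+K_{Y'/Y}$.
\end{proof}

\section{Corner Divisors and Proof of Theorem \ref{t1}}\label{main}

We first lift sections with a prescribed vanishing along $B$, and then remove this restriction.

\subsection{Extension from the Diagonal via Corner Divisors}\hfill

\begin{pro}\label{ext}
Let $n\geq1$ and $k\geq0$. For $i=1,2$ let $Q_i$ be a $k$-thick $\QQ$-divisor, $\Gamma_i$ an effective invariant $\QQ$-divisor, and $N_i$ an integral divisor such that $N_i-(K_X+\Gamma_i+Q_i)$ is ample. Then
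\[
S^k\Omega_X\big(N_1+N_2-\lfloor\Gamma_1+\Gamma_2\rfloor\big)
\]
is acyclic, and all its global sections lie in the image of $\gamma^k_{N_1,N_2}$.
\end{pro}

Let $\mu:Y\to X\times X$ be the blow-up of the diagonal, $E$ the exceptional divisor and $\pi:E\to X$ the projection. If $n=1$, then $\mu$ is the identity and $E$ is the diagonal. The proposition rests on the following lemma.

\begin{lem}\label{klt}
Let $Q_1,Q_2$ be $k$-thick and let $0<\epsilon<1$ be rational. There is an effective $\QQ$-divisor $G\sim_\QQ\mu^*(Q_1\boxtimes Q_2)-(n+k)E$, with $E$ not in its support, such that the pair $\big(E,(1-\epsilon)(\pi^*B+G|_E)\big)$ is Kawamata log terminal (klt).
\end{lem}

\begin{proof}
For $\sigma\in\Sigma(n)$ let $x_i,y_i$ be the coordinates on the two factors of $U_\sigma\times U_\sigma$. For $1\leq j\leq n$ put
\[
f_{\sigma,j}=(x_j-y_j)^k\prod_{i=1}^n(x_i-y_i).
\]
In every monomial $x^zy^{z'}$ of $f_{\sigma,j}$ both $z$ and $z'$ are $k$-admissible. By Lemma \ref{corner} 1), the $\QQ$-divisor $\dv(f_{\sigma,j})+Q_1^\sigma\boxtimes Q_2^\sigma$ is effective on all of $X\times X$. It is invariant under the diagonal action of $T$, and its multiplicity along the diagonal is exactly $n+k$. Hence
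\[
G_{\sigma,j}=\mu^*\big(\dv(f_{\sigma,j})+Q_1^\sigma\boxtimes Q_2^\sigma\big)-(n+k)E
\]
is effective and $T$-invariant, and does not contain $E$. Choose $l\geq1$ such that $lQ_1$ and $lQ_2$ are integral. The divisors $lG_{\sigma,j}$ are then linearly equivalent and span a $T$-invariant linear system $\mathfrak d$. Let $\mathfrak b\subseteq\cO_E$ be the base ideal of $\mathfrak d|_E$, and put $c=(1-\epsilon)/l$.

We claim that the multiplier ideal $\cJ\big((E,(1-\epsilon)\pi^*B);\mathfrak b^c\big)$ is trivial. Its zero locus is closed and $T$-invariant. If it were nonempty, it would contain a fixed point by Borel's theorem. The weights of $T$ on the tangent space at a fixed point of $X$ are distinct, so the fixed points of $E$ are the coordinate directions at the origins of the charts $U_\sigma$. Near the $j$-th direction in $U_\sigma$ the functions
\[
x_1,\dots,x_n,\qquad t_i=\frac{x_i-y_i}{x_j-y_j}\quad(i\neq j)
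\]
are coordinates on $E$, and $E$ is defined in $Y$ by $x_j-y_j$. Since $f_{\sigma,j}=(x_j-y_j)^{n+k}\prod_{i\neq j}t_i$, we have
\[
\pi^*B+G_{\sigma,j}|_E=\dv\Big(\prod_ix_i\prod_{i\neq j}t_i\Big)
\]
near this point. This is a reduced normal crossing divisor, so $(1-\epsilon)$ times it is klt. As $\mathfrak b$ contains a local equation of $lG_{\sigma,j}|_E$, the multiplier ideal is trivial at the fixed point. This proves the claim.

Now let $lG$ be a general member of $\mathfrak d$. Since $c<1$, Bertini's theorem on a common log resolution of $\mathfrak b$ and $\pi^*B$ shows that the multiplier ideal does not change when $\mathfrak b^c$ is replaced by $c\cdot lG|_E=(1-\epsilon)G|_E$ (compare \cite[Proposition 9.2.26]{Laz}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{ext}]
Put $C_i=N_i-(K_X+\Gamma_i+Q_i)$. Choose a rational $\epsilon>0$ so small that the fractional part of $\Gamma_1+\Gamma_2$ is at most $(1-\epsilon)B$ and that $\mu^*(C_1\boxtimes C_2)-\epsilon(n+k)E$ is ample. Take $G$ from Lemma \ref{klt} and set
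\[
H=\mu^*(N_1\boxtimes N_2)-kE,\qquad \Theta=\mu^*(\Gamma_1\boxtimes\Gamma_2)+(1-\epsilon)G .
\]
The support of $\Theta$ does not contain $E$. From $K_Y=\mu^*K_{X\times X}+(n-1)E$ we get
\[
H-(K_Y+E+\Theta)\sim_\QQ\mu^*(C_1\boxtimes C_2)-\epsilon(n+k)E+\epsilon\,\mu^*(Q_1\boxtimes Q_2),
\]
which is ample because the $Q_i$ are nef. Moreover $\Theta|_E=\pi^*(\Gamma_1+\Gamma_2)+(1-\epsilon)G|_E$, so Lemma \ref{klt} gives
\[
\cJ(E,\Theta|_E)=\cO_E\big(-\pi^*\lfloor\Gamma_1+\Gamma_2\rfloor\big).
\]
The direct image of $\cO_E(H)\otimes\cJ(E,\Theta|_E)$ under $\pi$ is therefore the bundle in the statement, and the higher direct images vanish. The restriction $H^0(Y,H)\to H^0(E,H|_E)$ is $\gamma^k_{N_1,N_2}$. Both assertions now follow from Lemma \ref{kv}.
\end{proof}

\begin{cor}\label{cases}
Let $L_1,L_2$ be $k$-thick line bundles, $k\geq0$.

1) The bundle $S^k\Omega_X(L_1+L_2-B)$ is acyclic, and its sections lie in the image of $\gamma^k_{L_1,L_2}$.

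2) If $L_1$ is $(k+1)$-thick, then $e_k$ is surjective for the pair $(K_X+L_1,L_2)$, and $R^k_X(L_2)(K_X+L_1)$ is acyclic.

3) If both are $(k+1)$-thick, then (\ref{van}) holds for the pair $(K_X+L_1,K_X+L_2)$.
\end{cor}

\begin{proof}
There is nothing to prove for $n=0$, so let $n\geq1$, and let $\delta>0$ be small and rational. For 1) apply Proposition \ref{ext} with $N_i=Q_i=L_i$ and $\Gamma_i=B-\delta A$, so that $\lfloor\Gamma_1+\Gamma_2\rfloor=B$.

For 2) keep these data for $i=2$, and take $N_1=K_X+L_1$, $Q_1=L_1-\delta A$ and $\Gamma_1=0$. By Lemma \ref{crit} the divisor $Q_1$ is $k$-thick, and now $\lfloor\Gamma_1+\Gamma_2\rfloor=0$. So for every $j\leq k$ the map $\gamma^j_{N_1,L_2}$ is surjective and $S^j\Omega_X(N_1+L_2)$ is acyclic. By Lemma \ref{formal}, $e_k$ is surjective. In the sequence
\[
0\to R^k_X(L_2)(N_1)\to H^0(X,L_2)\otimes\cO_X(N_1)\to J^k(L_2)(N_1)\to0
\]
the last term is acyclic, and so is the middle one by Kodaira vanishing. The map on global sections is $e_k$. Hence the first term is acyclic.

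For 3) use on both factors the data just used on the first, and apply Lemma \ref{formal}.
\end{proof}

\begin{rem}
Part 3) applies whenever $L_1$ and $L_2$ have degree at least $n+k+1$ on all invariant curves. On toric varieties it is thus a numerical form of the result of \cite{BEL} quoted in the introduction.
\end{rem}

\subsection{Induction over the Boundary Strata}\hfill

\begin{pro}\label{thick}
Let $L_1,L_2$ be $k$-thick line bundles, $k\geq0$. Then $S^k\Omega_X(L_1+L_2)$ is acyclic and $\gamma^k_{L_1,L_2}$ is surjective.
\end{pro}

\begin{proof}
Let $X_d$ be the reduced union of the invariant subvarieties of dimension at most $d$. The ideal of $X_{d-1}$ in $X_d$ is the direct sum, over the invariant subvarieties $V$ of dimension $d$, of the ideals $\cO_V(K_V)\subseteq\cO_V$ of their toric boundaries. So $\cO_X$ has an equivariant filtration with quotients $\cO_V(K_V)$, and $\cO_B$ has one in which only the $V\neq X$ occur. We proceed in three steps.

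\smallskip
Step 1. Acyclicity. For $V=V(\tau)$ the conormal bundle of $V$ is $\bigoplus_{\rho\in\tau(1)}\cO_V(-D_\rho)$. Hence $S^k\Omega_X|_V$ is filtered with quotients $S^{k-|b|}\Omega_V(-D_b)$, $|b|\leq k$, and $S^k\Omega_X(L_1+L_2)$ is filtered with quotients
\[
S^{k-|b|}\Omega_V\big(K_V+L_1+(L_2-D_b)\big).
\]
These are acyclic by Lemma \ref{corner} 2) and by Corollary \ref{cases} 1) applied on $V$.

\smallskip
We prove the surjectivity by induction on $n$, the case $n=0$ being trivial. By Section \ref{weights} we may fix a weight $w$ with $w_\rho\geq0$ for all $\rho$.

\smallskip
Step 2. Weights on the boundary. Suppose $w_\rho=0$ for some $\rho$, and let $D=D_\rho$. After translating the polytopes we may assume $a^{(1)}_\rho=a^{(2)}_\rho=0$. Then $w$ lies in $M\cap\rho^\perp$, the character lattice of $D$. If $u\in A_w$, then $u$ and $w-u$ lie on the facets of $P_1$ and $P_2$ belonging to $\rho$. So $A_w$, and with it the image (\ref{image}), is the same for $(L_1,L_2)$ as for $(L_1|_D,L_2|_D)$. Any $f\in U_k(w)$ satisfies $\partial_\rho f=0$, so it lies in $S^k(\rho^\perp)$ and belongs to the space (\ref{Uk}) formed on $D$. The bundles $L_i|_D$ are $k$-thick, and by induction $f$ is in the image.

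\smallskip
Step 3. Weights in the interior. Suppose $w_\rho\geq1$ for all $\rho$, and put $R=R^k_X(L_2)$.

\begin{claim}\label{bdry}
The weight $w$ does not occur in $H^1(B,R(L_1)|_B)$.
\end{claim}

By the filtration of $\cO_B$ and Lemma \ref{filt}, it suffices to consider three kinds of sheaves on the subvarieties $V=V(\tau)$ with $\tau\neq0$.

a) Direct sums of copies of $\cO_V(K_V+L_1)$. They are acyclic by Kodaira vanishing.

b) The bundles $R_V^{k-|b|}((L_2-D_b)|_V)(K_V+L_1)$ with $|b|\geq1$. Here $(L_2-D_b)|_V$ is $(k-|b|)$-thick, while $L_1|_V$ is $k$-thick and hence $(k-|b|+1)$-thick. They are acyclic by Corollary \ref{cases} 2).

c) The bundle $R_V^k(L_2|_V)(K_V+L_1)$. It is a subsheaf of $H^0(V,L_2|_V)\otimes\cO_V(L_1)$. For $\rho\in\tau(1)$ the one-parameter subgroup $\rho$ fixes $V$ pointwise and acts on $\cO_V(L_i)$ with the single weight $-a^{(i)}_\rho$. So every weight $w'$ in the cohomology of this bundle has $w'_\rho=0$, and $w$ is not among them.

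This proves the claim. Now let $s$ be a section of $S^k\Omega_X(L_1+L_2)$ of weight $w$, viewed as a section of $J^k(L_2)(L_1)$. By Claim \ref{bdry}, $s|_B$ is the image of an element of $H^0(B,L_1|_B)\otimes H^0(X,L_2)$. Since $H^1(X,L_1-B)=0$, this element lifts to some $t\in H^0(X,L_1)\otimes H^0(X,L_2)$. Then
\[
s-e_k(t)\in H^0\big(X,J^k(L_2)(L_1-B)\big).
\]
If $k\geq1$, then Corollary \ref{cases} 2) applies with $k-1$ in place of $k$. It gives $t'\in H^0(X,L_1-B)\otimes H^0(X,L_2)$ such that $e_{k-1}(t')$ is the image of $s-e_k(t)$ in $J^{k-1}(L_2)(L_1-B)$. If $k=0$ put $t'=0$. In both cases
\[
s-e_k(t+t')\in H^0\big(X,S^k\Omega_X(L_1+L_2-B)\big),
\]
and by Corollary \ref{cases} 1) this section equals $\gamma^k(t'')$ for some $t''$. Thus $s=e_k(t+t'+t'')$. As $s$ maps to zero in $J^{k-1}(L_2)(L_1)$, the element $t+t'+t''$ lies in $\ker e_{k-1}$, and $s$ is its image under $\gamma^k$.
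\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
In case 2) the bundles are $j$-thick for all $j\leq k$ by Lemma \ref{crit}. Being ample, they are acyclic. The theorem then follows from Proposition \ref{thick} and Lemma \ref{formal}.

In case 1), if $X\not\cong\PP^n$ then every invariant $\PP^m$ has $m\leq n-1$, and 2) holds. It remains to treat $X=\PP^n$ and $L_i=\cO(d_i)$ with $d_i\geq k$. For $j\leq k$ the homogeneous bundle $S^j\Omega(d_1+d_2)$ is irreducible, and it is globally generated because $\Omega(2)$ is. By the Borel--Weil--Bott theorem it is acyclic and its sections form an irreducible representation of $\mathrm{SL}_{n+1}$. The map $\gamma^j$ is equivariant, and in homogeneous coordinates it is nonzero on $(x_0y_1-x_1y_0)^jx_0^{d_1-j}y_0^{d_2-j}$. Hence it is surjective, and Lemma \ref{formal} applies again.
\end{proof}

\begin{rem}\label{sharp}
Let $L_1$ be ample, and let $L_2$ be so positive that $S^k\Omega_X(L_1+L_2)$ is globally generated. Suppose that $\gamma^k_{L_1,L_2}$ is surjective. Restricting sections to $X\times\{p\}$, where $p$ is the origin of $U_\sigma$, we find for each $j$ a section of $L_1$ whose expansion at $p$ begins with $x_j^k$. So all edges of $P_1$ have length at least $k$. For every $X$ without an invariant $\PP^2$, the best bound on the edge lengths for the surjectivity of $\gamma^k$ on ample pairs is therefore $k$ or $k+1$.
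\end{rem}

\section{Proof of Theorem \ref{t2}}\label{quad}

\subsection{Polynomials Vanishing on the Sets $A_w$}\hfill

Put $\ell_\rho(u)=\langle u,\rho\rangle+a^{(1)}_\rho$. On the set $A_w$ of (\ref{Aw}) this function takes values in $\{0,1,\dots,w_\rho\}$, so the polynomial
\[
\varphi_\rho=\ell_\rho(\ell_\rho-1)\cdots(\ell_\rho-w_\rho)
\]
vanishes there. In low degrees there are no other equations.

\begin{pro}\label{interp}
Let $L_1,L_2$ and $k$ be as in Theorem \ref{t1}, and let $w\in(P_1+P_2)\cap M$. Every polynomial of degree at most $k$ on $M_\CC$ that vanishes on $A_w$ can be written as $\sum_\rho q_\rho\varphi_\rho$, with all terms of degree at most $k$. In particular the affine hull of $A_w$ has the same dimension as the smallest face of $P_1+P_2$ containing $w$.
\end{pro}

\begin{proof}
Let $F$ have degree $j\leq k$ and vanish on $A_w$, and let $F_j\in S^jN_\CC$ be its leading form. Pair $S^jN_\CC$ with $S^jM_\CC$ by $\langle F_j,u^j\rangle=F_j(u)$. By Theorem \ref{t1} and (\ref{image}), each $f\in U_j(w)$ equals $\sum c_uu^j$, with $\sum c_uu^i=0$ for $i<j$. Then
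\[
\langle F_j,f\rangle=\sum_{u\in A_w}c_uF(u)=0 .
\]
Up to a nonzero scalar, $\partial_\rho$ is adjoint to multiplication by $\rho$. By (\ref{Uk}) the annihilator of $U_j(w)$ is therefore the degree $j$ part of the ideal generated by the powers $\rho^{w_\rho+1}$. These powers are the leading forms of the $\varphi_\rho$. So we can lower the degree of $F$ by subtracting multiples of the $\varphi_\rho$ of degree $j$, and conclude by induction.

In particular, the affine functions vanishing on $A_w$ are spanned by the $\ell_\rho$ with $w_\rho=0$. The corresponding facets of $P_1+P_2$ are those containing $w$, which gives the last assertion.
\end{proof}

\subsection{Quadratic Equations}\hfill

For the first part of Theorem \ref{t2} we apply Proposition \ref{ext} once more, dividing the boundary between the two factors.

\begin{lem}\label{half}
Let $L$ be a $0$-thick line bundle with polytope $P$, and let $n\geq2$. For every vertex $v$ of $P$, each interior lattice point of $2P$ is a sum of two lattice points of $P$ different from $v$.
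\end{lem}

\begin{proof}
Choose $\theta\in M$ which is nonzero on all rays and takes both signs on the rays of the cone belonging to $v$. Write $B=B^++B^-$ according to the sign of $\langle\theta,\rho\rangle$. For rational $0<\delta\ll\eta\ll1$ the divisors
\[
\Gamma_1=B^-+\eta\dv(\chi^\theta)-\delta A,\qquad \Gamma_2=B^+-\eta\dv(\chi^\theta)-\delta A
\]
are effective, and $\lfloor\Gamma_1+\Gamma_2\rfloor=\lfloor B-2\delta A\rfloor=0$. Take $N_1=L-B^+$, $N_2=L-B^-$ and $Q_1=Q_2=L$. Then $N_i-(K_X+\Gamma_i+Q_i)\sim_\QQ\delta A$ is ample. By Proposition \ref{ext} with $k=0$, the multiplication
\[
H^0(X,L-B^+)\otimes H^0(X,L-B^-)\to H^0(X,2L-B)
\]
is surjective. The interior lattice points of $2P$ index a basis of the target. The vertex $v$ lies on a facet from $B^+$ and on a facet from $B^-$, so $\chi^v$ occurs in neither factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $L$ be the ample divisor with polytope $P$, and let $Z_u$, $u\in P\cap M$, be the coordinates of $\PP^r$. The faces of $P$ that are $m$-simplices correspond to the invariant subvarieties isomorphic to $\PP^m$, and their edge length is the degree of $L$ there. Consider the following property.

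\smallskip
$(*)$ If $v$ is a vertex and $u\in P\cap M$ is neither $v$ nor the lattice point next to $v$ on an edge, then $v+u=y+z$ with $y,z\in P\cap M$ different from $v$.
\smallskip

We first check that $(*)$ implies $X_{(2)}=X$ on the chart $Z_v\neq0$ for each vertex $v$. Take $v$ as the origin and the primitive edge vectors at $v$ as the standard basis, so that $P$ lies in the positive orthant. In $(*)$ the points $y$ and $z$ then have smaller coordinate sum than $u$. By induction on this sum, the quadrics $Z_vZ_u-Z_yZ_z$ express every $Z_u/Z_v$ as the monomial with exponent $u$ in the $n$ affine coordinates belonging to the basis vectors. These equations define $X$ on the chart. Note that the vertex charts cover $X$.

1) By Lemma \ref{crit}, $L$ is $0$-thick. Given $v$ and $u$ as in $(*)$, let $F$ be the smallest face containing both. Then $v+u$ lies in the relative interior of $2F$. If $F$ is an edge, take for $y$ the lattice point of $F$ next to $v$. If $\dim F\geq2$, apply Lemma \ref{half} on the toric variety of $F$, where $L$ is still $0$-thick by Lemma \ref{corner} 2). This proves $(*)$, and hence 1).

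2) Theorem \ref{t1} applies with $k=1$ and $L_1=L_2=L$. Let $u,u'\in P\cap M$, put $w=u+u'$, and let $F$ be the smallest face containing $u$ and $u'$. If $\dim F\geq2$, then $A_w$ has at least three points by Proposition \ref{interp}, so $w$ has a second decomposition. If $\dim F\leq1$, then $u$ and $u'$ lie on an edge, which we identify with $[0,d]$. The decomposition is unique only for $w\in\{0,1,2d-1,2d\}$, and these are the allowed exceptions. Hence $P$ has abundant degree $2$ relations, and in particular $(*)$ holds.

It remains to see that the vertex charts cover $X_{(2)}$. Given a point of $X_{(2)}$, let $u$ be a vertex of the convex hull of the indices of its nonzero coordinates. If $u$ were not a vertex of $P$, there would be a quadric $Z_u^2-Z_yZ_z$ with $y+z=2u$ and $y\neq u$. Both $Z_y$ and $Z_z$ would then be nonzero at the point, contrary to the choice of $u$. So $X_{(2)}=X$.
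\end{proof}

The passage from lattice points to equations in this proof is due to Bruns \cite[\S5.2]{Bruns}. It works over any field, so Theorem \ref{t2} does too.

\begin{rem}
Let $P$ be as in Theorem \ref{t2} 2), with the origin in its interior. Proposition \ref{interp} with $w=0$ shows that $P\cap(-P)\cap M$ spans $M_{\mathbb R}$. Nill's generalization of Ewald's conjecture (see \cite{CPS}) predicts that this set contains a basis of $M$ for every smooth polytope with the origin in its interior.
\end{rem}

A positive answer to the following question for $k=1$ would, by the same arguments, settle both questions of Bruns and the spanning form of Nill's conjecture. Our method needs the exponents of the polynomials $f_{\sigma,j}$ to fit into the polytopes, so it does not reach this far.

\begin{question}
Let $L_1,L_2$ have degree at least $k\geq1$ on every invariant curve of a smooth projective toric variety. Is $\gamma^k_{L_1,L_2}$ surjective?
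\end{question}

\begin{thebibliography}{99}

\bibitem{BELcurves} A.~Bertram, L.~Ein and R.~Lazarsfeld, \emph{Surjectivity of Gaussian maps for line bundles of large degree on curves}, Algebraic geometry (Chicago, 1989), Lecture Notes in Math. 1479, Springer, 1991, 15--25.

\bibitem{BEL} A.~Bertram, L.~Ein and R.~Lazarsfeld, \emph{Vanishing theorems, a theorem of Severi, and the equations defining projective varieties}, J. Amer. Math. Soc. 4 (1991), 587--602.

\bibitem{Bruns} W.~Bruns, \emph{The quest for counterexamples in toric geometry}, arXiv:1110.1840.

\bibitem{BGT} W.~Bruns, J.~Gubeladze and N.~V.~Trung, \emph{Normal polytopes, triangulations, and Koszul algebras}, J. Reine Angew. Math. 485 (1997), 123--160.

\bibitem{Cas} C.~Casagrande, \emph{Contractible classes in toric varieties}, Math. Z. 243 (2003), 99--126.

\bibitem{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

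\bibitem{CPS} L.~Crespo, \'A.~Pelayo and F.~Santos, \emph{Ewald's conjecture and integer points in algebraic and symplectic toric geometry}, arXiv:2310.10366.

\bibitem{DR} S.~Di Rocco, \emph{Generation of $k$-jets on toric varieties}, Math. Z. 231 (1999), 169--188.

\bibitem{Gub} J.~Gubeladze, \emph{Convex normality of rational polytopes with long edges}, Adv. Math. 230 (2012), 372--389.

\bibitem{HH} C.~Haase and J.~Hofmann, \emph{Convex-normal (pairs of) polytopes}, Canad. Math. Bull. 60 (2017), 510--521.

\bibitem{HaaseHuang} C.~Haase and K.~Huang, \emph{Smooth 3-polytopes}, arXiv:2612.37894.

\bibitem{HSS} M.~Hering, H.~Schenck and G.~G.~Smith, \emph{Syzygies, multigraded regularity and toric varieties}, Compos. Math. 142 (2006), 1499--1506.

\bibitem{Kumar} S.~Kumar, \emph{Proof of Wahl's conjecture on surjectivity of the Gaussian map for flag varieties}, Amer. J. Math. 114 (1992), 1201--1220.

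\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{LPP} R.~Lazarsfeld, G.~Pareschi and M.~Popa, \emph{Local positivity, multiplier ideals, and syzygies of abelian varieties}, Algebra Number Theory 5 (2011), 185--196.

\bibitem{Mus} M.~Musta\c{t}\u{a}, \emph{Vanishing theorems on toric varieties}, Tohoku Math. J. 54 (2002), 451--470.

\bibitem{Ogata} S.~Ogata, \emph{Quadratic generation of ideals defining nonsingular toric 3-folds}, arXiv:2608.19577.

\bibitem{Pareschi} G.~Pareschi, \emph{Gaussian maps and multiplication maps on certain projective varieties}, Compositio Math. 98 (1995), 219--268.

\bibitem{Reid} M.~Reid, \emph{Decomposition of toric morphisms}, Arithmetic and geometry II, Progr. Math. 36, Birkh\"auser, 1983, 395--418.

\bibitem{Wahl90} J.~Wahl, \emph{Gaussian maps on algebraic curves}, J. Differential Geom. 32 (1990), 77--98.

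\bibitem{Wahl91} J.~Wahl, \emph{Gaussian maps and tensor products of irreducible representations}, Manuscripta Math. 73 (1991), 229--259.

\end{thebibliography}

\end{document}
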